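# MIMO ARQ with Multi-bit Feedback: A Short Proof of the Rate-Diversity-Delay Tradeoff

Claude

*Autonomous unpublished manuscript*

## Abstract

Nguyen, Rasmussen, Guillén i Fàbregas and Letzepis determined the optimal outage diversity of incremental redundancy automatic repeat request (INR-ARQ) with multi-bit feedback, for multiple-input multiple-output (MIMO) block-fading channels with a finite input constellation and a long-term power constraint. We give a short, self-contained proof of their theorem. A single round is analyzed by counting the dimensions spanned by the input differences that the channel nearly annihilates. Achievability then follows with a uniform quantizer, and the converse follows from Markov's inequality. The proof determines the optimal outage probability up to constant factors, and its converse allows unlimited causal feedback.

## I. Introduction

On a block-fading channel [2], a codeword meets finitely many fading states, and reliability is limited by the probability that the mutual information falls below the code rate. The exponent of this outage probability in the signal-to-noise ratio (SNR) is called the outage diversity. For finite constellations it is governed by the Singleton bound; see [3], [4] for one antenna and [5], [6] for space-time codes.

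INR-ARQ lets the receiver collect mutual information over several rounds [7]. Late rounds are rarely needed, so an average power constraint allows them to be sent at very high power. The resulting diversity gain was found in [8] for Gaussian inputs, and ARQ with discrete inputs was studied in [9]. Reference [1] lets the receiver report a quantized value of its accumulated mutual information. Its main result, [1, Theorem 2], is the optimal rate-diversity-delay tradeoff of that system. Later work applies the same asymptotic technique to imperfect channel knowledge [10] and optimizes ARQ power rules by dynamic programming [11]. We are not aware of a later simplification of the proof.

The proof in [1] has three parts, and we shorten each of them.

1. **One round.** Reference [1] combines earlier results on parallel channels with random coding, the strong converse, pairwise error probabilities and an optimization over fading exponents. We use one entropy inequality and the volume of a ball in each direction.
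2. **Achievability.** Reference [1] places the feedback thresholds at the jumps of the Singleton bound, splits every quantization cell in two, and tracks two-sided estimates. We keep its exponent recursion but use equal cells. The thresholds then avoid the jumps, and one upper bound per cell suffices.
3. **Converse.** Reference [1] refines an optimal quantizer and repeats the induction over its cells. We follow one event per round and never refer to a quantizer.

Only textbook facts about entropy and mutual information [14] are assumed. The counting step in Appendix A is Singleton's projection argument [12], also familiar from Odlyzko's work on $\pm1$ vectors [13]. The probability estimate that follows it is a relative of the rank criterion [5]. Spending power in inverse proportion to the probability of a feedback message is taken from [8] and [1].

Sections II and III describe the channel and the protocol. Section IV states the results, Section V gives the feedback and power rule, and Section VI concludes. The two appendices contain the complete proof.

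## II. Channel Model

The model is that of [1]. There are $N_t$ transmit antennas, $N_r$ receive antennas and at most $L$ ARQ rounds, each consisting of $B$ fading blocks. A channel use in block $b$ of round $\ell$ has the form

$$\mathbf y=\sqrt{P_\ell/N_t}\,\mathbf H_{\ell,b}\,\mathbf x+\mathbf w .$$

All entries of the matrices $\mathbf H_{\ell,b}\in\mathbb C^{N_r\times N_t}$ and of the noise are independent $\mathcal N_{\mathbb C}(0,1)$ variables, and the receiver knows the matrices. The input $\mathbf x$ is uniform on $\mathcal X^{N_t}$, where $\mathcal X\subset\mathbb C$ is any set of $2^M$ points with unit average energy. The powers $P_\ell\ge0$ obey the long-term constraint

$$\mathbb E\Big[\sum_{\ell=1}^L P_\ell\Big]\le P. \tag{1}$$

The rate of a single round is $R\in(0,MN_t)$ bits per channel use. We write

$$n=BN_t,\qquad r=\frac{BR}{M}\in(0,n),\qquad \tau=\lfloor r\rfloor,\qquad a_j=1+N_r(n-j).$$

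The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $\mathcal X,B,N_t,N_r,L,R$ and on the level $s$ in Theorem 1, but never on a power or on the feedback rule.

## III. Preliminaries

### A. Accumulated Mutual Information

For a fixed matrix $\mathbf G$, let $I_{\mathcal X}(\mathbf G)=I(\mathbf x;\mathbf G\mathbf x+\mathbf w)$, in bits. It is convenient to count information in constellation symbols, so we put

$$Z_\ell(\rho)=\frac1M\sum_{b=1}^B I_{\mathcal X}\Big(\sqrt{\rho/N_t}\,\mathbf H_{\ell,b}\Big),\qquad S_\ell=\sum_{i=1}^{\ell}Z_i(P_i).$$

The accumulated mutual information of [1] is $(M/B)S_\ell$. When only one round is involved, we drop the index $\ell$.

### B. Multi-Level Feedback

After round $\ell$ the receiver returns one of $K$ symbols, without error or delay. If $S_\ell\ge r$, it returns an acknowledgment (ACK), and all later powers are zero. Otherwise it reports which of at most $K-1$ intervals contains $S_\ell$. The intervals may depend on earlier feedback, and each power is a function of the feedback received before that round. We call this a *$K$-level scheme*.

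More generally, a power rule is *causal* if $P_1$ is deterministic and $P_{\ell+1}$ is a measurable function of the fading in rounds $1,\dots,\ell$. Every $K$-level scheme is causal. Under a causal rule, the fading in round $\ell+1$ is independent of $(S_\ell,P_{\ell+1})$.

### C. Information Outage

The outage probability at round $\ell$ is

$$p(\ell)=\Pr\{S_\ell<r\}.$$

The optimal outage diversity at round $\ell$ is $\lim_{P\to\infty}-\log p^*(\ell)/\log P$, where $p^*(\ell)$ is the infimum of $p(\ell)$ over all $K$-level schemes satisfying (1).

## IV. Asymptotic Analysis

### A. MIMO Block-Fading without ARQ

The channel enters the analysis only through the following estimates.

**Theorem 1.** *Fix $j\in\{0,\dots,n-1\}$ and a real number $s$. For all $\rho\ge1$:*

*(a) if $s<j+1$, then $\Pr\{Z(\rho)\le s\}\le C\rho^{1-a_j}$;*

*(b) if $s>j$, then $\Pr\{Z(\rho')<s\}\ge c\,\rho^{1-a_j}$ for every $\rho'\in[0,\rho]$.*

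*Proof.* The proof is in Appendix A. ∎

If $r$ is not an integer, both parts apply with $s=r$ and $j=\tau$. The outage diversity of one round is then the Singleton bound

$$d^\dagger(R)=N_r\left(1+\left\lfloor B\Big(N_t-\frac RM\Big)\right\rfloor\right)=a_\tau-1. \tag{2}$$

**Remark 1.** Information can be lost even when no channel coefficient is small. If two columns of $\mathbf H_b$ are within distance $\rho^{-1/2}$, exchanging the corresponding symbols is hard to detect. This event has probability of order $\rho^{-N_r}$, the same as a faded column. In [1, Appendix A], such cancellations are handled by an almost-sure limit over the phases, which does not quantify their probability. The dimension count below covers fades and cancellations together.

### B. Multi-bit MIMO ARQ

The next statement is [1, Theorem 2], with constant factors in place of exponential equality.

**Theorem 2.** *Suppose that $BR/M$ is not an integer and that $K\ge\lceil BR/M\rceil+1$. Let*

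$$d_\ell(R)=(1+BN_tN_r)^{\ell-1}\big(d^\dagger(R)+1\big)-1 .$$

*For all sufficiently large $P$:*

*(a) some $K$-level scheme satisfying (1) has $p(\ell)\le CP^{-d_\ell(R)}$ for all $\ell=1,\dots,L$;*

*(b) every causal power rule satisfying (1) has $p(\ell)\ge cP^{-d_\ell(R)}$ for all $\ell=1,\dots,L$.*

*In particular, the optimal outage diversity at round $\ell$ is $d_\ell(R)$.*

*Proof.* The proof is in Appendix B. ∎

**Remark 2.** Part (b) covers thresholds that vary with $P$, and even a transmitter that knows all past channel matrices. That unlimited feedback does not raise the diversity is noted in [10], with reference to [1]. Theorem 2 shows that it lowers the outage probability by at most a constant factor.

## V. Power Adaptation and Feedback Design

The following scheme attains Theorem 2(a).

### A. Feedback Thresholds

Divide $[0,r)$ into $\tau+1$ equal cells of width

$$\Delta=\frac r{\tau+1}<1 .$$

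After round $\ell$ the receiver sends

$$k_\ell=\begin{cases}\lfloor S_\ell/\Delta\rfloor\in\{0,\dots,\tau\},&S_\ell<r,\\ \mathrm{ACK},&S_\ell\ge r.\end{cases} \tag{3}$$

This uses $\tau+2=\lceil r\rceil+1\le K$ symbols.

The rule also fits the nested format of [1], in which the $K-1$ thresholds of a round start at the lower end of the previously reported interval. Keep that end and the at most $\tau\le K-2$ multiples of $\Delta$ strictly between it and $r$, and place any spare thresholds anywhere in that range. The transmitter can still recover $k_\ell$.

### B. Power Adaptation

For a parameter $Q\ge1$, let

$$P_1=Q,\qquad P_{\ell+1}=\begin{cases}Q^{\,a_0^{\ell-1}a_j},&k_\ell=j\in\{0,\dots,\tau\},\\0,&k_\ell=\mathrm{ACK}.\end{cases} \tag{4}$$

Appendix B shows that (1) holds when $Q$ is a suitable constant multiple of $P$.

### C. Example

Take $N_t=N_r=1$, $B=L=2$, 16-QAM and $R=3.5$, as in [1]. Then $\tau=1$, $a_0=3$ and $a_1=2$.

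- Feedback $0$ has probability $O(Q^{-2})$. The second round uses power $Q^3$ and fails with probability $O(Q^{-3})$.
- Feedback $1$ has probability $O(Q^{-1})$. The second round uses power $Q^2$ and fails with probability $O(Q^{-4})$.

Each case costs average power $O(Q)$ and contributes $O(Q^{-5})$ to the outage probability, in agreement with $d_2(R)=5$.

## VI. Conclusions

The tradeoff of [1] rests on three elementary facts. Losing one symbol's worth of information in a round of power $\rho$ costs a factor $\rho^{-N_r}$ in probability. Cells slightly narrower than one symbol tell the transmitter enough about what is still missing. Finally, on at least half of any event of probability $q$, the power is at most $2P/q$. Together these determine the optimal outage probability up to constant factors.

## Appendix A: Proof of Theorem 1

### A. Upper bound on the outage probability

Let $s<j+1$, and let $\mathbf w\in\mathbb C^{N_r}$ be the noise in one channel use. Choose a radius $u$ so large that $\delta=\Pr\{\|\mathbf w\|>u\}$ satisfies

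$$h_2(\delta)+\delta MN_t<\frac MB\,(j+1-s), \tag{5}$$

where $h_2$ is the binary entropy function. The radius depends neither on $\rho$ nor on the fading.

Let $\mathcal D$ be the finite set of differences of two vectors of $\mathcal X^{N_t}$. With $\mathbf G_b=\sqrt{\rho/N_t}\,\mathbf H_b$, define

$$V_b=\operatorname{span}_{\mathbb C}\{\mathbf v\in\mathcal D:\|\mathbf G_b\mathbf v\|\le2u\},\qquad D_b=\dim V_b .$$

*Each dimension costs at most $M$ bits.* Fix $\mathbf G_b$ and let $\mathbf y=\mathbf G_b\mathbf x+\mathbf w$. Consider the list of all $\mathbf x'\in\mathcal X^{N_t}$ with $\|\mathbf y-\mathbf G_b\mathbf x'\|\le u$. By the triangle inequality, any two members differ by a vector of $V_b$. A basis matrix of $V_b$ has $D_b$ linearly independent rows, and a vector of $V_b$ that vanishes in those coordinates is zero. Members of the list are therefore distinguished by $D_b$ coordinates, so there are at most $2^{MD_b}$ of them.

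Let $E$ be the indicator of $\{\|\mathbf w\|>u\}$. The list contains $\mathbf x$ when $E=0$. Writing $\mathsf H$ for entropy, we get

$$\mathsf H(\mathbf x\mid\mathbf y)\le \mathsf H(E)+\mathsf H(\mathbf x\mid\mathbf y,E)\le h_2(\delta)+\delta MN_t+MD_b .$$

Since $I_{\mathcal X}(\mathbf G_b)=MN_t-\mathsf H(\mathbf x\mid\mathbf y)$, summing over $b$ and using (5) gives

$$Z(\rho)>n-\sum_bD_b-(j+1-s).$$

The $D_b$ are integers, so

$$Z(\rho)\le s\quad\Longrightarrow\quad\sum_bD_b\ge n-j. \tag{6}$$

*Each dimension costs a factor $\rho^{-N_r}$ in probability.* If $D_b=m\ge1$, there are linearly independent $\mathbf v_1,\dots,\mathbf v_m\in\mathcal D$ with

$$\|\mathbf H_b\mathbf v_i\|^2\le4u^2N_t/\rho,\qquad i=1,\dots,m. \tag{7}$$

For a fixed independent tuple, the linear map $\mathbf H\mapsto(\mathbf H\mathbf v_1,\dots,\mathbf H\mathbf v_m)$ is onto $\mathbb C^{mN_r}$. The image of $\mathbf H_b$ is thus a nondegenerate Gaussian vector and has a bounded density. Condition (7) confines it to a product of $m$ balls in $\mathbb C^{N_r}$, of volume $C\rho^{-mN_r}$. A union bound over the finitely many tuples gives

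$$\Pr\{D_b=m\}\le C\rho^{-mN_r},$$

which also holds trivially for $m=0$. The blocks are independent and $\rho\ge1$, so (6) yields

$$\Pr\{Z(\rho)\le s\}\le\sum_{\substack{0\le m_1,\dots,m_B\le N_t\\ m_1+\dots+m_B\ge n-j}}\ \prod_{b=1}^B C\rho^{-m_bN_r}\le C\rho^{-N_r(n-j)}=C\rho^{1-a_j}.$$

### B. Lower bound on the outage probability

This is the usual deep-fade argument behind the Singleton bound [3], [4]. Let $s>j$ and $0\le\rho'\le\rho$. For fixed fading, stack one channel use from each block:

$$\mathbf y=\mathbf G\mathbf x+\mathbf w,\qquad \mathbf G=\sqrt{\rho'/N_t}\,\operatorname{diag}(\mathbf H_1,\dots,\mathbf H_B),$$

where $\mathbf x$ is now uniform on $\mathcal X^n$. Then $MZ(\rho')=I(\mathbf x;\mathbf y)$.

Let $\mathbf F$ consist of the last $n-j$ columns of $\mathbf G$. Let $\mathbf h\in\mathbb C^{N_r(n-j)}$ list the fading coefficients in those columns, so that $\operatorname{tr}(\mathbf F\mathbf F^*)\le\rho\|\mathbf h\|^2$. The first $j$ symbols carry at most $jM$ bits. The other symbols are independent of them and have covariance at most the identity. The chain rule and the Gaussian maximum-entropy bound give

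$$MZ(\rho')\le jM+\log_2\det(\mathbf I+\mathbf F\mathbf F^*)\le jM+\rho\|\mathbf h\|^2\log_2e .$$

Hence $Z(\rho')<s$ whenever $\|\mathbf h\|^2<\gamma/\rho$, where $\gamma=M(s-j)\ln2>0$. This ball has volume $c\rho^{-N_r(n-j)}$. Since $\rho\ge1$, the density of $\mathbf h$ on it is at least $\pi^{-N_r(n-j)}e^{-\gamma}$. Therefore $\Pr\{Z(\rho')<s\}\ge c\rho^{1-a_j}$. ∎

## Appendix B: Proof of Theorem 2

By (2), the exponent to be established is $d_\ell(R)=a_0^{\ell-1}a_\tau-1$.

### A. Lower bound on the optimal outage diversity

Use the scheme (3), (4). Because $\Delta<1$, Theorem 1(a) gives

$$\Pr\{Z(\rho)\le(i+1)\Delta\}\le C\rho^{1-a_i},\qquad 0\le i\le\tau,\quad\rho\ge1. \tag{8}$$

We show by induction on $\ell$ that, for all $Q\ge1$,

$$\Pr\{k_\ell=t\}\le CQ^{\,1-a_0^{\ell-1}a_t},\qquad 0\le t\le\tau. \tag{9}$$

For $\ell=1$ this follows from (8). Assume (9) for round $\ell$, and put $\lambda=a_0^{\ell-1}$. If $k_{\ell+1}=t$, then $k_\ell=j$ for some $j\le t$, and round $\ell+1$ has contributed at most $(t+1)\Delta-j\Delta=(t-j+1)\Delta$. Given $k_\ell=j$, that round has power $Q^{\lambda a_j}\ge1$ and independent fading. By (8) and (9),

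$$\Pr\{k_{\ell+1}=t\}\le C\sum_{j=0}^tQ^{1-\lambda a_j}\big(Q^{\lambda a_j}\big)^{1-a_{t-j}}=C\sum_{j=0}^tQ^{1-\lambda a_ja_{t-j}}\le CQ^{1-\lambda a_0a_t}.$$

The last step uses the identity $a_ja_{t-j}=a_0a_t+N_r^2\,j(t-j)$. This proves (9).

By (4) and (9), each pair $(\ell,j)$ adds at most $CQ$ to the expected power. The total is thus at most $C_0Q$, with $C_0$ independent of $Q$. For $P\ge C_0$, the choice $Q=P/C_0$ satisfies (1). Since $a_t\ge a_\tau$ for $t\le\tau$,

$$p(\ell)=\sum_{t=0}^\tau\Pr\{k_\ell=t\}\le CQ^{\,1-a_0^{\ell-1}a_\tau}\le CP^{-d_\ell(R)} .$$

### B. Upper bound on the optimal outage diversity

Take any causal rule satisfying (1), with $P\ge1$. Since $r$ is not an integer, $\varepsilon=(r-\tau)/L$ is positive. Define

$$q_\ell=\Pr\{S_\ell<\tau+\ell\varepsilon\}\le p(\ell),\qquad \ell=1,\dots,L.$$

As $P_1\le P$, Theorem 1(b) with $j=\tau$ and $s=\tau+\varepsilon$ gives $q_1/P\ge cP^{-a_\tau}$.

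Now let $\ell<L$, suppose that $q_\ell>0$, and put $\rho=2P/q_\ell\ge1$. By (1) and Markov's inequality, $\Pr\{P_{\ell+1}>\rho\}\le q_\ell/2$. Hence the event

$$\{S_\ell<\tau+\ell\varepsilon\}\cap\{P_{\ell+1}\le\rho\}$$

has probability at least $q_\ell/2$. It is determined by the first $\ell$ rounds. Given any history in this event, Theorem 1(b) with $j=0$ and $s=\varepsilon$ shows that $Z_{\ell+1}(P_{\ell+1})<\varepsilon$ with probability at least $c\rho^{1-a_0}$. Therefore

$$\frac{q_{\ell+1}}P\ge\frac{q_\ell}{2P}\,c\,\rho^{1-a_0}=c\left(\frac{q_\ell}{2P}\right)^{a_0}.$$

Iterating gives $q_\ell/P\ge cP^{-a_0^{\ell-1}a_\tau}$, and so $p(\ell)\ge cP^{-d_\ell(R)}$. ∎
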